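\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}[1]{\par\noindent\emph{#1.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Reaching the optimum by genetic crossover in minority games with noisy scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that genetic crossover of strategies drives the minority game to its largest utility. We prove this effect, and find its limits, for a game of $N$ agents with real histories in which strategy scores are compared with noise. If the parent strategies are saved, the gap to the maximum utility falls to order $1/N$ after $\ln N/\ln(1/\lambda)+O(1)$ generations, where $\lambda$ is explicit. If they are killed, it stays at least of order $N^{-1/2}$. Even the best of the known mechanisms misses the exact maximum with probability bounded away from zero. We then give a mechanism that slows down the last crossovers. It attains the exact maximum with probability tending to one, for every pool of four or more strategies, in the same number of generations to leading order.
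\end{abstract}
\maketitle

\section{Introduction}

In markets and ecosystems, agents compete for limited resources and revise their rules of behaviour when these fail. Each revision changes the environment of all the others, so it is not clear that individual adaptation should benefit the population. The minority game \cite{cz} poses this question in a simple form. Agents repeatedly choose one of two sides, the smaller side wins, and the population does best when the sides are almost equal.

Sysi-Aho, Chakraborti and Kaski \cite{source,earlier} let the least successful agents recombine their strategies by genetic crossover. They compared four mechanisms numerically and concluded that the utility tends to its maximum when the parents are saved, fastest when the best strategies are the parents. Later simulations, with random histories and a local rule for deciding who adapts, found fluctuations roughly independent of $N$, which came close to the minimum only for large pools of strategies \cite{hand}. Other genetic operators have also been simulated \cite{yang}. We know of no proof for any of these models. Analytical results on very small fluctuations concern different rules, in which losers change side with a probability that is of order $1/N$ \cite{reents}, is computed from the attendance \cite{dhar}, or is annealed \cite{biswas}.

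In this paper we analyse all four crossover mechanisms for large $N$. We keep the real histories, the cumulative scores and the selection of the worst agents, and we add noise to the comparison of scores, as in the thermal minority game \cite{thermal}. We obtain the order of the final loss and the number of generations needed to reach it. We also show that the exact maximum is missed with positive probability, and construct a fifth mechanism that attains it.

The next section defines the game. The results section first compares the mechanisms, then gives the proofs, and ends with the dependence on the parameters. A discussion follows.

\section{Model}

At each time $t=0,1,\dots$, each of an odd number $N$ of agents takes an action $a_i(t)=\pm1$. The imbalance is $A_t=\sum_i a_i(t)$ and the winning action is $w_t=-\sgn A_t$. The history $\mu_t$ is the string of the last $M\ge1$ winning actions. It takes $P=2^M$ values, and $\mu_0$ is arbitrary. A strategy is a vector $s\in\{-1,1\}^P$, whose entry $s^\mu$ is the response to $\mu$. Each agent starts with a pool of $S\ge4$ independent uniform strategies. The scaled utility of Ref.~\cite{source} is
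\begin{equation}
U_t=1-\frac{|A_t|-1}{N-1}.
\end{equation}

Let $D_t^\mu$ be the sum of $w_u$ over the times $u<t$ with $\mu_u=\mu$. Strategy $s$ has made $(t+s\cdot D_t)/2$ correct predictions, and this is its virtual score. Ref.~\cite{source} does not specify the score of an offspring. We use the same formula for it.

Whenever an agent ranks its pool, each score receives a fresh independent Gumbel error of scale $1/(2\beta)$. With $y_t=\beta D_t$ and $u_j=y_t\cdot s_j$, the ranking $\sigma_1,\dots,\sigma_S$ from best to worst then has the Plackett--Luce probability \cite{plackett}
\begin{equation}
\prod_{r=1}^S\frac{e^{u_{\sigma_r}}}{\sum_{l\ge r}e^{u_{\sigma_l}}}.
\label{pl}
\end{equation}
The agent plays its top strategy, which is $s$ with probability proportional to $e^{y_t\cdot s}$.

Period $g=0,1,\dots$ consists of the times $g\tau\le t<(g+1)\tau$ and is followed by check $g$. At each check the $k=\lfloor nN\rfloor$ agents with the fewest wins so far are selected, where $0<n<1$. Ties are broken by any rule that does not use future randomness. Each selected agent ranks its pool, cuts two parents at one of the $P-1$ gaps, chosen uniformly, and exchanges their tails. The two offspring replace two members of the pool. The mechanisms of Ref.~\cite{source} are as follows.
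\begin{description}
\item[(a)] The parents are a random pair, and they are replaced.
\item[(b)] The parents are a random pair, and the two worst strategies are replaced, whether or not they include a parent.
\item[(c)] The parents are the two best strategies, and they are replaced.
\item[(d)] The parents are the two best strategies, and the two worst are replaced.
\end{description}
For mechanisms (b) and (d) respectively, put
\begin{equation}
\lambda=1-\frac{4(S-2)}{S^2(S-1)},\qquad \lambda=1-\frac{4}{S(S-1)}.
\label{lam}
\end{equation}
Let $g_N=\ln N/\ln(1/\lambda)$ and $V_g=N\lambda^g$, and let $g(X)$ be the largest $g$ with $V_g\ge X$. The new mechanism is:
\begin{description}
\item[(e)] Follow (d) at the checks $g<g(\ln\ln N)$. At every later check each agent, whatever its performance, makes the crossover of (d) independently with probability $(\ln N)^{-1/2}$.
\end{description}
Slowing the agents down to avoid overshooting is an idea taken from Refs.~\cite{reents,biswas}.

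We fix $M,S,n$ and let $N\to\infty$ with
\begin{equation}
\beta\ln^2N\to0,\qquad \beta^2\tau/\ln N\to\infty,\qquad \tau\le N.
\label{regime}
\end{equation}
An example is $\beta=(\ln N)^{-3}$ and $\tau=\lceil(\ln N)^8\rceil$. The errors are then small compared with the points scored in a period, but large compared with one point.

\section{Results}

\subsection{Comparison between adaptation mechanisms}

Below, $C$ and $c$ are positive constants that may change from line to line. Unless stated otherwise they depend only on $M,S,n$. ``With high probability'' means with probability tending to one.

\begin{theorem}[parents saved]\label{t1}
Mechanisms (b) and (d) have the following properties.
\begin{enumerate}
\item[(i)] For every $z>0$, $\ \limsup_N\Pb\big(\sup_{t\ge\tau g_N}|A_t|>z\big)\le Ce^{-cz}$.
\item[(ii)] If $t=t_N$ satisfies $g_N-t/\tau\to\infty$, then $|A_t|\to\infty$ in probability.
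\item[(iii)] $\liminf_N\Pb\big(|A_t|\ge3\text{ for all large }t\big)>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[parents killed]\label{t2}
Under (a) or (c), or without crossover, $\limsup_N\Pb(|A_t|\le z\sqrt N)\le Cz$ for every $z>0$ and every sequence $t=t_N<N\tau$.
\end{theorem}

\begin{theorem}[exact optimum]\label{t3}
Under (e), with high probability $U_t=1$ for all $t\ge\tau\big(g_N+2(\ln N)^{3/4}\big)$.
\end{theorem}

Thus the final gap $1-U$ under (b) and (d) is of order $1/N$, this order cannot be lowered, and it takes $g_N+O(1)$ generations to reach it.

The proofs use two standard inequalities. By the Hoeffding--Azuma inequality \cite{hoeffding}, a sum of $L$ bounded martingale differences exceeds $d$ in modulus with probability at most $2e^{-cd^2/L}$. By the Kolmogorov--Rogozin inequality \cite{petrov}, a sum of independent $\pm1$ variables with total variance $\sigma^2$ takes any given value with probability at most $C/\sigma$.

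Call a pool, or its owner, \emph{pure} if its strategies all coincide, and \emph{mixed} otherwise. It \emph{varies} at $\mu$ if both responses to $\mu$ occur in it, and it is \emph{simple at $\mu$} if it varies there and nowhere else. Crossover never restores a lost response, so pure pools stay pure.

Let $p_i$ and $\Gamma_i$ be the mean and covariance matrix of a uniform member of pool $i$. The diagonal entry $v_i^\mu=1-(p_i^\mu)^2$ is either zero or at least $3/S$. Put
\[
m=\sum_ip_i,\qquad \Gamma=\sum_i\Gamma_i,\qquad Y=\operatorname{tr}\Gamma,\qquad Y_\mu=\sum_{i\text{ simple at }\mu}v_i^\mu .
\]
At most $SY$ pools are mixed. We call the pools \emph{$(K,V)$-regular} if $Y\le KV$ and $Y_\mu\ge V/K$ for all $\mu$.

\subsection{A single crossover}

\begin{lemma}\label{cross}
Consider one crossover under (b) or (d), and let primes denote the new values.
\begin{enumerate}
\item[(i)] The probability of each outcome is within a factor $e^{C|y|}$ of its value at $y=0$.
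\item[(ii)] At $y=0$, $\E v_i'^\mu=\lambda v_i^\mu$.
\item[(iii)] For $|y|\le1$, $\E p_i'=p_i+\kappa\Gamma_iy+O(|y|^2)$, with a constant $\kappa$ such that $0<1-\kappa<\lambda$.
\item[(iv)] After $g$ crossovers at $y=0$, a pool varies at two or more histories with probability at most $C\lambda_2^g$, where $\lambda_2<\lambda$.
\end{enumerate}
\end{lemma}

\pf{Proof}
Part (i) follows from Eq.~(\ref{pl}). The offspring have the same sum as their parents. Hence $S(p_i'-p_i)$ is the sum of the parents minus the sum of the two replaced strategies.

At $y=0$ the ranking is uniform, and two distinct random members of the pool have cross-covariance $-\Gamma_i/(S-1)$. In (b) the two pairs are independent, so entry $\mu$ of the difference has variance $4v_i^\mu(S-2)/(S-1)$. In (d) they are disjoint, and the variance is $4v_i^\mu S/(S-1)$. The mean is zero in both cases, which gives (ii).

For (iii), the logarithmic derivative of Eq.~(\ref{pl}) with respect to $u_{\sigma_r}$ at $y=0$ is $\alpha_r=1-\sum_{l=S-r+1}^S1/l$, and $\sum_r\alpha_r=0$. Therefore
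\[
\E s_{\sigma_r}=p_i+\frac{S}{S-1}\alpha_r\Gamma_iy+O(|y|^2).
\]
With $H_S=\sum_{l\le S}1/l$, this gives $(S-1)\kappa=2H_S-3$ for (b) and $(S-1)\kappa=2H_S-3+\alpha_1+\alpha_2$ for (d). Both values are at least $7/6$, whereas $(S-1)(1-\lambda)\le4/S\le1$. Both are less than $S-1$: they are at most $7/3$ for $S=4$, and less than $2H_S-1<S-1$ for $S\ge5$.

For (iv), a pool that varies at both $\mu$ and $\nu$ contains two strategies $s,s'$ that differ at both. Cutting them between $\mu$ and $\nu$ yields an offspring that differs from $s$ at $\mu$ and agrees with it at $\nu$. Use this offspring and $s$ as the parents in the next $S-1$ crossovers, and overwrite all the other members. The pool then varies at $\mu$ but not at $\nu$. This sequence has probability at least $c$. By (ii), every $S$ crossovers therefore multiply $\E[v_i^\mu\mathbf 1\{v_i^\nu>0\}]$ by at most $(1-c)\lambda^S$. Summing over pairs $\mu,\nu$ proves (iv).
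\done

Part (ii) is the classical loss of heterozygosity by genetic drift \cite{moran}. The inequality in (iii) will imply that selection removes the bias $m$ faster than drift removes the diversity $Y$.

\subsection{Play within one period}

The history performs a walk on the de Bruijn graph \cite{memory}. If its outcomes are balanced, it must visit all histories equally often.

\begin{lemma}\label{walk}
Suppose that in $L$ consecutive steps history $\mu$ occurs $\ell_\mu$ times and $D$ changes by $\Delta D$. Then $\sum_\mu|\ell_\mu-L/P|\le M(\|\Delta D\|_1+2)$.
\end{lemma}

\pf{Proof}
Let $T$ be the transition matrix of the history when the outcomes are fair coin tosses. Outcome $w$ follows $\mu$ exactly $(\ell_\mu+w\Delta D^\mu)/2$ times. So the vector of arrival counts is within $\|\Delta D\|_1$ of $\ell T$ in the norm $\|\cdot\|_1$. It is also within $2$ of $\ell$. Since $T$ is stochastic, $\|\ell-\ell T^M\|_1\le M(\|\Delta D\|_1+2)$. All entries of $T^M$ equal $1/P$.
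\done

Define the convex functions
\[
\phi_i(y)=\ln\Big(\frac1S\sum_{s\text{ in pool }i}e^{y\cdot s}\Big),\qquad \Phi=\sum_i\phi_i .
\]
Given the past, the actions $a_i(t)$ are independent, with means $\partial_{\mu_t}\phi_i(y_t)$ and variances $\partial^2_{\mu_t}\phi_i(y_t)$. For $|y|\le1$,
\begin{equation}
\nabla\Phi(y)=m+\Gamma y+O(Y|y|^2).
\label{taylor}
\end{equation}
Learning in minority games is known to minimize suitable functions \cite{cmz}. The next lemma is a quantitative statement of this kind for real histories.

\begin{lemma}\label{track}
For every $K$ there are constants $\rho,C_K>0$ with the following property for large $N$. Suppose a period starts at $y_{\rm in}$ with $(K,V)$-regular pools, and that $|y_{\rm in}|$, $r=|m|/V$ and $\delta=V^{-1/2}+\beta\ln N$ are all at most $\rho$. Then, with conditional probability at least $1-N^{-3}$,
\[
|y_t|\le C_K(|y_{\rm in}|+r+\delta)\le1
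\]
throughout the period, and at its end $|\nabla\Phi(y)|\le C_K\delta V$ and $|y|\le C_K(r+\delta)$.
\end{lemma}

\pf{Proof}
Constants here may depend on $K$. Put $f=\Phi/V$ and $G=\nabla f$. On the ball $|y|\le1$ the Hessian of $f$ lies between $cI$ and $CI$, where the lower bound comes from the simple pools. As $|G(0)|=r$ is small, $f$ has a minimizer $y_*$ with $|y_*|\le Cr$. On the ball, the quantities
\[
R=\sqrt{f(y)-f(y_*)},\qquad \gamma=\max_\mu|G^\mu(y)|,\qquad |y-y_*|
\]
agree up to constant factors.

\emph{Step 1: the noise.} Let $\omega_t=|A_t-\partial_{\mu_t}\Phi(y_t)|$. At most $CV$ agents act randomly, so the conditional expectation of $\exp(\omega_t/\sqrt V)$ is bounded. Hence a window of $L$ steps has $\sum\omega_t\le CL\sqrt V$, except with probability $e^{-L}$. There are at most $\tau^2\le N^2$ windows. With probability at least $1-N^{-3}$ the bound thus holds for all windows with $L\ge5\ln N$, and we assume this from now on.

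Since $w_t=-\sgn A_t$, we have $w_tG^{\mu_t}(y_t)\le-|G^{\mu_t}(y_t)|+2\omega_t/V$. Taylor's formula then gives, over any such window,
\begin{equation}
\Delta f\le-\beta\sum_t|G^{\mu_t}(y_t)|+C\beta L\delta .
\label{descent}
\end{equation}

\emph{Step 2: descent.} Choose a large constant $\Lambda$, and then a larger constant $C_1$. Consider a time at which $|y|\le1/2$ and $\gamma\ge C_1\delta$. We show that $f$ drops by at least $c\gamma^2$ over a window of at most $\gamma/\beta$ steps starting there, provided the window fits in the period.

By the pigeonhole principle there is $\theta=\gamma\Lambda^{-2j}$, with $2\le j\le P+1$, such that no $|G^\mu|$ lies in $(\theta,\Lambda^2\theta]$. Call $\mu$ steep if $|G^\mu|>\Lambda^2\theta$. At least one history is steep. Take $L=\lceil\Lambda\theta/\beta\rceil$, which is at least $5\ln N$ when $C_1$ is large. During these $L$ steps $y$ moves by at most $2\Lambda\theta$. So it stays in the unit ball, and steep histories keep $|G^\mu|\ge\theta$.

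Put $\eta=\Lambda^{-2P-2}\le\theta/\gamma$, and suppose that fewer than $\eta L$ steps occur at steep histories. Lemma~\ref{walk} then gives $|\Delta y|\ge c\beta L$, with $c$ independent of $\Lambda$. By strong convexity, with $G$ taken at the start of the window,
\[
\Delta f\ge G\cdot\Delta y+c|\Delta y|^2\ge\beta L(-\eta\gamma-\theta+c\Lambda\theta)\ge\beta L\theta .
\]
For large $C_1$ this contradicts Eq.~(\ref{descent}). So at least $\eta L$ steps occur at steep histories, and Eq.~(\ref{descent}) yields $\Delta f\le-\beta L(\eta\theta-C\delta)\le-c\gamma^2$.

\emph{Step 3: iteration.} Partition the period by taking such a window whenever $\gamma\ge C_1\delta$, and a single step otherwise. A complete window multiplies $R$ by at most $1-c$. Within any window, including an incomplete last one, $R$ grows by at most a constant factor. A single step ends with $R\le C\delta$. Hence $R\le C\max(R_{\rm in},\delta)$ at all times, which keeps $|y|\le1/2$ when $\rho$ is small. The lengths of successive windows are bounded by a decreasing geometric sequence. So $\gamma<C_1\delta$ occurs within $C/\beta<\tau$ steps, and from then on $R\le C\delta$.
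\done

\pf{Proof of Theorem \ref{t2}}
Initially a fixed positive fraction of the pools is expected to be simple at each $\mu$, and $m$ is of order $\sqrt N$. So with high probability the pools are $(K,N)$-regular for a constant $K$, with $|m|=o(N)$. Replacing the parents conserves every $p_i$, and hence these properties. Lemma~\ref{track} therefore applies to one period after another, and with high probability $|y_t|\le1$ for all $t<N\tau$. Whenever the pools are regular and $|y_t|\le1$, the conditional variance of $A_t$ is at least $cN$. The Kolmogorov--Rogozin inequality completes the proof.
\done

Next we find out which agents are selected. Let $Z_i(t)=-\sum_{u<t}a_i(u)w_u$ be the number of losses minus the number of wins, so that the worst agents have the largest $Z_i$.

\begin{lemma}\label{loss}
There is a constant $a\in(0,1]$, depending only on $M$ and $S$, such that with high probability the following holds in each of the first $\ln^2N$ periods.
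\begin{enumerate}
\item[(i)] If $|y|$ stays below a fixed constant, every agent has $\Delta Z_i\ge-o(\beta\tau)$.
\item[(ii)] If $|y|\le1$ throughout, every mixed agent has $\Delta Z_i\ge a\beta\tau$.
\item[(iii)] If $|y|\le1$ throughout and $\min_\mu Y_\mu\ge cN$ for a fixed $c>0$, every agent has $\Delta Z_i\le\beta\tau$.
\end{enumerate}
\end{lemma}

\pf{Proof}
Write $\bar a_i=\partial_{\mu_t}\phi_i(y_t)$ and $-a_iw_t=-\bar a_iw_t+(a_i-\bar a_i)\sgn A_t$. Since $A_t-a_i$ is even,
\[
\sgn A_t=\sgn(A_t-a_i)+a_i\mathbf 1\{A_t=a_i\}.
\]
So $(a_i-\bar a_i)\sgn A_t$ has conditional mean $q_i(t)=(1-\bar a_i^2)\,\Pb(A_t=a_i\mid\text{past})\ge0$. Apply the Hoeffding--Azuma inequality to this term and Taylor's formula to $\bar a_iw_t$. With high probability, for all agents and all these periods,
\[
\Delta Z_i=-\frac{\Delta\phi_i}{\beta}+\frac\beta2\sum_t\partial^2_{\mu_t}\phi_i(\tilde y_t)+\sum_tq_i(t)+O(\sqrt{\tau\ln N}),
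\]
where $\tilde y_t$ lies between $y_t$ and $y_{t+1}$. For bounded $y$ the first and last terms are $o(\beta\tau)$ by Eq.~(\ref{regime}). The other two are nonnegative, which gives (i).

If $|y|\le1$, Lemma~\ref{walk} shows that each history occurs $(1+o(1))\tau/P$ times. Also $\partial_\mu^2\phi_i\ge c$ wherever pool $i$ varies. This gives (ii). For (iii), use $\partial_\mu^2\phi_i\le1$ and $q_i\le C/\sqrt N=o(\beta)$.
\done

In contrast, a pure agent with strategy $s$ has $\Delta Z_i=-s\cdot\Delta D$. Over any number of periods this is $O(1/\beta)=o(\beta\tau)$, as long as $y$ is bounded. So mixed agents sink in the ranking.

\subsection{Evolution of the pools}

We now consider (b) and (d).

\begin{lemma}\label{early}
There are constants $h\le g_0$ such that the following holds with high probability. In the periods $g\le g_0$ we have $\min_\mu Y_\mu\ge cN$, $|m|=o(N)$ and $|y|=o(1)$. At least $N-k$ agents are pure in period $h$. At each check $g$ with $g_0\le g<\ln^2N-1$, all mixed agents are selected, provided that $|y|\le1$ at all times so far.
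\end{lemma}

\pf{Proof}
The three estimates hold for any fixed number of periods, with $c$ depending on that number. Indeed, they hold initially, and Lemma~\ref{track} with $V=N$ carries them through a period. At a check the crossovers are independent given the selected set. Each simple pool stays simple with probability bounded below, and $m$ changes by $O(N|y|)+o(N)$.

Fix $j$. By Lemma~\ref{loss}, as long as $|y|\le1$, an agent that is pure in period $j$ has $Z_i\le(j+1)\beta\tau$ ever after. An agent that is mixed in period $g$ has $Z_i\ge a(g+1)\beta\tau$ at check $g$. Consequently:
\begin{itemize}
\item[($*$)] At a check $g\ge(j+1)/a$, every mixed agent is strictly worse than every agent that was pure in period $j$.
\end{itemize}

Call a check busy if at least $k/2$ of the selected agents are mixed. By Lemma~\ref{cross}(i,ii), when $|y|=o(1)$ a busy check lowers $Y$ by at least $ck$, and no check raises it by more than $o(N)$, with high probability. Since $0\le Y\le PN$, any fixed number of initial checks includes at most $b$ busy ones, where $b$ depends only on $M,S,n$.

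Define $j_0=0$ and $j_{l+1}=\lceil(j_l+1)/a\rceil+b+1$. One of the $b+1$ checks just before period $j_{l+1}$ is not busy. If all mixed agents are selected there, at least $N-k$ agents are pure. Otherwise, by ($*$), none of the selected agents was pure in period $j_l$. Then more than $k/2$ agents become pure between periods $j_l$ and $j_{l+1}$. This second case can occur at most $2N/k\le3/n$ times. So we may take $h=j_l$ with $l=\lceil3/n\rceil+1$. The last claim follows from ($*$) with $g_0=\lceil(h+1)/a\rceil$.
\done

When every mixed pool is simple, let $F_\mu$ be the number of pools that are simple at $\mu$. Let $B_\mu$ be the sum of the responses to $\mu$ of the other $N-F_\mu$ agents. These responses can no longer change.

\begin{proposition}\label{main}
There are constants $K$ and $X_0$ such that, for $X_0\le X\le\ln N$, the following holds with probability at least $1-Ce^{-cX}-o(1)$. In all periods $g\le g(X)$ the pools are $(K,V_g)$-regular and $|y|\le1$. In period $g(X)$ every mixed pool is simple, and for all $\mu$
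\begin{equation}
cX\le F_\mu\le CX,\qquad |B_\mu|\le(1-1/S)F_\mu .
\label{end}
\end{equation}
\end{proposition}

\pf{Proof}
By Lemma~\ref{early}, we can choose $K$ so that with high probability the pools are $(K/3,V_g)$-regular for $g\le g_0$. We can also choose $\zeta_N\to0$ that bounds $r_g=|m|/V_g$ and $|y|$ in these periods. Put $\rho_0=(1-\kappa)/\lambda<1$ and fix $\rho_1\in(\rho_0,1)$. For a small constant $\eta$, chosen last, let $X_0\ge\eta^{-2}$ and
\[
e_g=\eta(X/V_g)^{1/4}+\beta\ln N+\zeta_N\rho_1^{\,g-g_0},\qquad g_0\le g\le g(X).
\]
Then $e_{g+1}\ge\rho_1e_g$ and $V_g^{-1/2}+\beta\ln N\le e_g$. Since $g(X)\le C\ln N$, Eq.~(\ref{regime}) gives
\begin{equation}
\sum_ge_g\le C\eta+o(1).
\label{sum}
\end{equation}

We show by induction that period $g$ starts with $(K,V_g)$-regular pools, with $|y|\le\rho$ and with $r_g\le C_2e_g$, where $C_2\ge1$ does not depend on $\eta$. This holds for $g=g_0$. Given it for $g$, Lemma~\ref{track} shows that $|y|\le1$ in the period. It also shows that at the check $|\nabla\Phi(y)|\le Ce_gV_g$ and $|y|\le C(r_g+e_g)$, which is at most $\rho$ for small $\eta$. By Lemma~\ref{early}, all mixed agents cross over.

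The new values of $m$ and $Y$, and the contribution to $Y_\mu$ of the pools already simple at $\mu$, are sums with at most $CV_g$ independent bounded random terms. They lie within $e_gV_g$ of their conditional means, except with probability $C\exp(-c\eta^2\sqrt{XV_g})$. These probabilities sum to at most $Ce^{-cX}$ once $\eta$ is fixed.

By Lemma~\ref{cross}(iii) and Eq.~(\ref{taylor}),
\[
\E m'=(1-\kappa)m+\kappa\nabla\Phi(y)+O(V_g|y|^2).
\]
Hence $r_{g+1}\le\rho_0r_g+C_3(r_g^2+e_g)$. Take $C_2=\max\{1,2C_3/(\rho_1-\rho_0)\}$, and take $\eta$ so small that $C_2^2e_g\le1$. Then $r_{g+1}\le\rho_1C_2e_g\le C_2e_{g+1}$. By Lemma~\ref{cross}(i,ii),
\[
Y'\le\lambda Y(1+Ce_g),\qquad Y_\mu'\ge\lambda Y_\mu(1-Ce_g).
\]
By Eq.~(\ref{sum}), for small $\eta$ the products of these correction factors stay between $1/3$ and $3$. So regularity is preserved and the induction is complete.

On this event each mixed pool crosses over at every check from $g_0$ on, with $|y|\le Ce_g$. By Lemma~\ref{cross}(i) and Eq.~(\ref{sum}), any sequence of its outcomes has at most $C$ times its probability at $y=0$. By Lemma~\ref{cross}(iv), some pool varies at two histories in period $g(X)$ with probability at most
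\[
CN\lambda_2^{g(X)}\le CX(\lambda_2/\lambda)^{g(X)}=o(1).
\]

In that period $X\le V_g<X/\lambda$, so regularity gives the bounds on $F_\mu$. For small $\eta$ we have $|m|\le V_g/(KS)\le F_\mu/S$. Finally, $|p_i^\mu|\le1-2/S$ for a pool simple at $\mu$, so $|B_\mu|\le|m|+(1-2/S)F_\mu$.
\done

\pf{Proof of Theorem \ref{t1}(i,ii)}
On the event of Proposition~\ref{main}, we have $|A_t|\le\max_\mu(|B_\mu|+F_\mu)\le CX$ from period $g(X)\le g_N$ onward. This proves (i).

In (ii), for each fixed $X$ the time $t$ lies in a period $g\le g(X)$ when $N$ is large, and $V_g\to\infty$. The Kolmogorov--Rogozin inequality gives
\[
\Pb(|A_t|\le z)\le C(z+1)V_g^{-1/2}+Ce^{-cX}+o(1).
\]
Let $N\to\infty$ and then $X\to\infty$.
\done

\subsection{The last mixed agents}

Start from period $g(X)$ on the event of Proposition~\ref{main}, and let $F\le CX$ be the number of mixed agents at that time. From now on $B_\mu$ and $F_\mu$ denote current values. Their sum is odd.

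Call $\mu$ \emph{open} if $|B_\mu|\le F_\mu-1$, so that both outcomes are possible. Otherwise $|B_\mu|\ge F_\mu+1$, and $\mu$ is \emph{closed}: its outcome is the same forever. By Eq.~(\ref{end}), all histories are initially open.

\begin{lemma}\label{open}
Let $\bar y=\ln(4SF)+1$. Whichever agents cross over, with high probability during the next $N^2$ steps $|y^\mu|\le\bar y$ as long as $\mu$ is open.
\end{lemma}

\pf{Proof}
An agent simple at $\mu$ plays against the sign of $y^\mu$ with probability at most $Se^{-2|y^\mu|}$. So if $|y^\mu|\ge\bar y-1$, all these agents follow that sign with probability at least $3/4$. As $\mu$ is open, that side then loses and $|y^\mu|$ falls by $\beta$. By the gambler's ruin formula, an excursion above $\bar y-1$ passes $\bar y$ with probability at most $3^{2-1/\beta}$. There are at most $N^2$ excursions, and $1/\beta\gg\ln N$.
\done

\pf{Proof of Theorem \ref{t1}(iii)}
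Fix $X$ so large that the event of Proposition~\ref{main} has probability at least $1/2$ and implies $F_\mu\ge3S$. We prescribe the next $S+1$ crossovers of each mixed agent. Suppose its pool has $j$ responses $-1$ at the history where it varies.

In the first $S$ crossovers take one parent of each sign. Replace two other strategies, with responses $(-,-)$ if $j\ge3$, $(+,-)$ if $j=2$, and $(+,+)$ if $j=1$. This brings $j$ to $2$ and keeps it there. In the last crossover take parents $(+,+)$ and replace the two responses $-1$.

Until that last step $B_\mu$ and $F_\mu$ do not change, so by Lemma~\ref{open} $y$ stays bounded. By Lemma~\ref{loss}, the mixed agents keep $Z_i\ge(a\,g(X)-1)\beta\tau$. The $N-k$ agents that were pure in period $h$ keep $Z_i\le(h+1)\beta\tau$. So all mixed agents are selected at each of these checks.

By Lemma~\ref{cross}(i), the prescribed sequence has probability at least $c^{(S+1)F}-o(1)$, with $c$ depending on $X$ but not on $N$. After it all pools are pure. With the values in Eq.~(\ref{end}), the imbalance at each history is then $B_\mu+F_\mu\ge F_\mu/S\ge3$ forever.
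\done

This failure is caused by several pools becoming pure at once. Mechanism (e) prevents it.

\pf{Proof of Theorem \ref{t3}}
Apply Proposition~\ref{main} with $X=\ln\ln N$, and consider the next $J=\lceil(\ln N)^{3/4}\rceil$ periods. The following four statements hold with high probability.

\emph{1. Mixed agents cross over one at a time.} Two of them do so at the same check with total probability at most $JF^2/\ln N\to0$.

\emph{2. All pools become pure.} For a pool simple at $\mu$, let the target response be $+1$ while $\mu$ is open, and the winning action once $\mu$ is closed. By Lemma~\ref{open}, the product of the target and $y^\mu$ is always at least $-\bar y$. So all carriers of the target rank above all other strategies with probability at least $ce^{-C\bar y}\ge(\ln\ln N)^{-C}$. In that case the crossover increases the number of carriers. The target changes at most once, so $2S$ such crossovers in a row make the pool pure. Each of the $F$ agents makes at least $\frac12(\ln N)^{1/4}$ crossovers, so with high probability each has such a run or becomes pure earlier.

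\emph{3. In each of these periods, every history that will ever occur again is visited at least $c\tau$ times.} At an open history $|\Delta D^\mu|\le2\bar y/\beta=o(\tau)$. So if any history is visited $\ell\ge c\tau$ times, each of its possible successors is visited at least $\ell/3$ times. Some history is visited at least $\tau/P$ times. Hence every history reachable from it is visited at least $3^{-P}\tau/P$ times. The walk never leaves this reachable set, because the set of possible transitions can only shrink.

\emph{4. At a closed history that will occur again, no pool loses the winning response $w$.} By statement 3, at the check we have $wy^\mu\ge c\beta\tau-\bar y\gg\ln N$. So, except with probability $1/N$ per crossover, all carriers of $w$ rank above the other strategies. Either no carrier is replaced, or there are $S-1\ge3$ carriers and only one is replaced.

Now take a history $\mu$ that occurs after these $J$ periods. When a pool simple at $\mu$ becomes pure, $F_\mu$ falls by one and $B_\mu$ changes by one. By statement 1, $|B_\mu|=F_\mu+1$ at the moment when $\mu$ closes. By statement 4, each later pool becomes pure with the response $w=-\sgn B_\mu$, which preserves this equality. By statement 2, $F_\mu$ ends at zero. Hence $|A_t|=|B_\mu|=1$.
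\done

\subsection{Parametric studies}

By Theorem~\ref{t1} and Eq.~(\ref{lam}), mechanism (d) converges faster than (b) for every $S\ge4$. The ratio of their convergence times is $\ln(3/2)/\ln(6/5)\approx2.2$ for $S=4$, and it tends to one as $S$ grows. The order agrees with Ref.~\cite{source}, although the advantage seen there without noise is larger.

For large $S$ both mechanisms need about $\frac14S^2\ln N$ generations, so larger pools converge more slowly. The memory $M$ and the fraction $n$ affect only the $O(1)$ correction to $g_N$. The fraction matters so little because, after a bounded number of checks, the worst agents include everyone who can still adapt.

The average Hamming distance within the pools, measured in Ref.~\cite{source}, equals $SY/[2(S-1)PN]$. By Proposition~\ref{main}, it stays within constant factors of $\lambda^g$ until only a bounded number of agents are mixed.

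\section{Discussions}

The proofs explain why crossover with saved parents works. Within a period the scores settle at the point where the expected imbalance vanishes at every history. Agents who still have a choice of strategies lose more often, so the ranking selects them. Their crossovers reduce the diversity by the factor $\lambda$ per generation, and reduce the bias by the smaller factor $1-\kappa$. The population therefore freezes within a bounded distance of perfect balance. Killing the parents conserves the diversity, and with it the fluctuations of order $\sqrt N$.

The residual loss is consistent with the size-independent fluctuations found numerically at fixed $S$ \cite{hand}. Mechanism (e) removes it without larger pools and without knowledge of the attendance. With the parameters given below Eq.~(\ref{regime}), it takes $O(\ln^9N)$ steps.

The results are asymptotic in $N$ at fixed memory, and we have not estimated the constants for the system sizes used in simulations. They also rely on the noise, which makes selection within each pool weak. The noise-free game simulated in Ref.~\cite{source} is not covered, and whether Theorem~\ref{t1} holds for it remains open.

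\begin{thebibliography}{99}
\bibitem{cz} D. Challet and Y.-C. Zhang, Physica A \textbf{246}, 407 (1997).
\bibitem{source} M. Sysi-Aho, A. Chakraborti and K. Kaski, \emph{Searching good strategies in adaptive minority games}, arXiv:cond-mat/0305283; Phys. Rev. E \textbf{69}, 036125 (2004).
\bibitem{earlier} M. Sysi-Aho, A. Chakraborti and K. Kaski, Physica A \textbf{322}, 701 (2003); Eur. Phys. J. B \textbf{34}, 373 (2003).
\bibitem{hand} M. Sysi-Aho, J. Saram\"aki and K. Kaski, \emph{Invisible hand effect in an evolutionary minority game model}, arXiv:cond-mat/0403499.
\bibitem{yang} W.-S. Yang, B.-H. Wang, Y.-L. Wu and Y.-B. Xie, Physica A \textbf{339}, 583 (2004).
\bibitem{reents} G. Reents, R. Metzler and W. Kinzel, Physica A \textbf{299}, 253 (2001).
\bibitem{dhar} D. Dhar, V. Sasidevan and B. K. Chakrabarti, Physica A \textbf{390}, 3477 (2011).
\bibitem{biswas} S. Biswas, A. Ghosh, A. Chatterjee, T. Naskar and B. K. Chakrabarti, \emph{Continuous transition of social efficiencies in the stochastic strategy minority game}, arXiv:1110.5222.
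\bibitem{thermal} A. Cavagna, J. P. Garrahan, I. Giardina and D. Sherrington, Phys. Rev. Lett. \textbf{83}, 4429 (1999).
\bibitem{plackett} R. L. Plackett, Appl. Statist. \textbf{24}, 193 (1975); J. I. Yellott, J. Math. Psychol. \textbf{15}, 109 (1977).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963); K. Azuma, T\^ohoku Math. J. \textbf{19}, 357 (1967).
\bibitem{petrov} V. V. Petrov, \emph{Sums of Independent Random Variables} (Springer, Berlin, 1975), Chap.~III.
\bibitem{moran} P. A. P. Moran, Proc. Cambridge Philos. Soc. \textbf{54}, 60 (1958).
\bibitem{memory} D. Challet and M. Marsili, \emph{Relevance of memory in minority games}, arXiv:cond-mat/0004196.
\bibitem{cmz} D. Challet, M. Marsili and R. Zecchina, Phys. Rev. Lett. \textbf{84}, 1824 (2000).
\end{thebibliography}

\end{document}
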